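\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}

\newcommand{\sym}{\mathfrak S}
\newcommand{\alt}{\mathfrak a}
\newcommand{\ID}{\mathbb D}
\newcommand{\Ik}{\mathsf k}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Symmetric quotient stacks and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krug's Heisenberg relations between functors on the derived categories of the symmetric quotient stacks $[X^n/\sym_n]$, where $X$ is any smooth complete variety in characteristic zero. The mixed relation is a Leibniz rule for the induction product. We obtain this rule by adjunction from the fact that a subset of a disjoint union is a pair of subsets.
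\end{abstract}
\maketitle

\section{Introduction}

Heisenberg algebras act on the cohomology of Hilbert schemes of points on surfaces, by the work of Nakajima \cite{Nak} and Grojnowski \cite{Gro}. Segal \cite{Seg} and Wang \cite{Wan} found an analogue in every dimension, with the equivariant K-theory of the powers $X^n$ in place of the cohomology of the Hilbert schemes.

Following the categorifications of Khovanov \cite{Kho} and of Cautis and Licata \cite{CL}, Krug \cite{Kru} lifted the Heisenberg relations to the derived categories of the stacks $[X^n/\sym_n]$. We know of two proofs of his theorem. The original one computes the composition of a creation and an annihilation functor term by term. The second is due to Gyenge, Koppensteiner, and Logvinenko \cite{GKL}. They derive the relations in a dg 2-category defined by a graphical calculus, and then let this 2-category act on the symmetric powers. Their result is much stronger, and its proof is much longer.

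In this note, we deduce the theorem from a Leibniz rule. The model is the classical Hopf algebra approach to Heisenberg actions, which goes back to Geissinger \cite{Gei} and Zelevinsky \cite{Zel}. It was categorified for towers of finite-dimensional algebras by Savage and Yacobi \cite[Thm.\ 3.18]{SY}, and for semisimple categories by Gal and Gal \cite{GG}. In particular, our adjunction argument is a version for functors of the computation with a Hopf pairing in \cite[Lem.\ 2.8]{SY}. These results do not cover derived categories of varieties, and we do not use them. Our contribution is to carry out the argument directly for Krug's functors, where the only geometric input it needs is the K\"unneth formula.

\subsection{Construction and results}\label{constr}
Fix a smooth complete variety $X$ over a field $\Ik$ of characteristic zero. The category
\[
\ID:=\bigoplus_{\ell\ge0}\D_{\sym_\ell}(X^\ell)
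\]
carries the \emph{induction product}, given for $E\in\D_{\sym_r}(X^r)$ and $F\in\D_{\sym_s}(X^s)$ by
\[
E\cdot F:=\Ind_{\sym_r\times\sym_s}^{\sym_{r+s}}(E\boxtimes F)\,.
\]
For $\beta\in\D(X)$ and $n\ge0$, permuting the factors makes $\beta^{\boxtimes n}$ an object of $\D_{\sym_n}(X^n)$. Krug's functors are
\[
P^{(n)}_\beta\colon\ID\to\ID\quad,\quad E\mapsto\beta^{\boxtimes n}\cdot E
\]
and their right adjoints $Q^{(n)}_\beta$.

\begin{theorem}[{\cite[Thm.\ 1.4]{Kru}}]\label{main}
Let $\alpha,\beta\in\D(X)$ and $m,n\ge0$. There are isomorphisms of functors
\begin{align}
&Q^{(m)}_\alpha Q^{(n)}_\beta\cong Q^{(n)}_\beta Q^{(m)}_\alpha\quad,\quad
P^{(m)}_\alpha P^{(n)}_\beta\cong P^{(n)}_\beta P^{(m)}_\alpha\,,\label{commrel}\\
&Q^{(m)}_\alpha P^{(n)}_\beta\cong\bigoplus_{k=0}^{\min\{m,n\}}S^k\Hom^*(\alpha,\beta)\otimes_\Ik P^{(n-k)}_\beta Q^{(m-k)}_\alpha\,.\label{mixedrel}
\end{align}
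\end{theorem}

The left-hand side of \eqref{mixedrel} applies $Q^{(m)}_\alpha$ to a product whose first factor is $\beta^{\boxtimes n}$. The relation will therefore follow at once from the next two statements.

\begin{lemma}[``Leibniz rule'']\label{leibniz}
Naturally in $E,F\in\ID$, we have
\[
Q^{(m)}_\alpha(E\cdot F)\cong\bigoplus_{a+b=m}Q^{(a)}_\alpha(E)\cdot Q^{(b)}_\alpha(F)\,.
\]
\end{lemma}

\begin{lemma}[``Power rule'']\label{power}
The object $Q^{(k)}_\alpha(\beta^{\boxtimes n})$ vanishes for $k>n$. For $k\le n$, we have
\[
Q^{(k)}_\alpha(\beta^{\boxtimes n})\cong S^k\Hom^*(\alpha,\beta)\otimes_\Ik\beta^{\boxtimes n-k}\,.
\]
\end{lemma}

\subsection{Conclusion}
The functors $P^{(n)}_\beta$ and $Q^{(m)}_\alpha$ behave like the operators $x^n/n!$ and $\partial_x^m/m!$ on polynomials, and relation \eqref{mixedrel} comes about as follows.
\begin{enumerate}
\item[(i)] A subset of $J\sqcup K$ consists of a subset of $J$ and a subset of $K$. This describes how $P^{(m)}_\alpha$ commutes with restriction; see \eqref{key}.
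\item[(ii)] The right adjoint of that description is the Leibniz rule.
\item[(iii)] The coefficients $S^k\Hom^*(\alpha,\beta)$ come from the single object $\beta^{\boxtimes n}$.
\end{enumerate}

The saving lies in step (ii). The functor $Q^{(m)}_\alpha$ involves a push-forward and $\sym_m$-invariants, and in \cite[Sect.\ 2.6]{Kru} these are applied to an induced object. One then has to choose orbit representatives, reduce to invariants of stabilisers, move each summand through a diagram of projections between seven powers of $X$, and reassemble the summands into induced objects. After passing to left adjoints, there are no push-forwards and no invariants, and only a direct sum remains to be reindexed. We evaluate right adjoints explicitly on box products alone.

\subsection{Organisation of the paper}
Sections \ref{basics} and \ref{notation} contain standard facts and notation. We prove the two lemmas in Sections \ref{leibnizproof} and \ref{powerproof}, and the theorem in Section \ref{mainproof}. Section \ref{remarks}, which is not needed for the theorem, treats Grothendieck groups and transposed generators.

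\smallskip
\noindent\textbf{Conventions.}
All schemes are smooth and proper over $\Ik$, and all groups are finite. We write $\D(Y)=\D^b(\Coh(Y))$, and functors are tacitly derived. Tensor factors are permuted with the Koszul sign rule, so symmetric and exterior powers are meant in the graded sense. Our $\Ind$ is the functor called $\mathsf{Inf}$ in \cite{Kru}.

\section{Proofs}

\subsection{Equivariant functors and box products}\label{basics}
If $G$ acts on $Y$, then $\D_G(Y)$ denotes, as in \cite{Kru}, the category of $G$-linearised objects of $\D(Y)$. It is equivalent to $\D([Y/G])$; see \cite{Ela}. Induction from a subgroup is adjoint to restriction on both sides \cite[Lem.\ 2.4]{KS}. The usual adjunctions for tensor product and pull-back, the projection formula, and flat base change are canonical, so they respect linearisations; compare \cite[Sect.\ 4]{BKR}.

Let a second group $H$ act on $Z$, and let $U\in\D_G(Y)$. The functor $U\boxtimes(-)\colon\D_H(Z)\to\D_{G\times H}(Y\times Z)$ gives an object the trivial $G$-action, pulls it back, and tensors it with $\pr_Y^*U$. Hence its right adjoint is
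\[
V\mapsto[U,V]:=\bigl(\pr_{Z*}(\pr_Y^*U^\vee\otimes V)\bigr)^G\,.
\]
If $Z$ is a point, then $[U,V]=\Hom^*_Y(U,V)^G$. Given another set of such data, marked by primes, there is a $(H\times H')$-equivariant \emph{K\"unneth isomorphism}
\begin{equation}\label{kunneth}
[U\boxtimes U',V\boxtimes V']\cong[U,V]\boxtimes[U',V']\,,
\end{equation}
natural in $V$ and $V'$. Indeed, each operation in the definition of $[U,V]$ commutes with box products. This is clear for duals, pull-backs, and tensor products. For push-forwards, apply in each of the two factors the isomorphism $(f\times\id)_*(A\boxtimes B)\cong f_*A\boxtimes B$ given by the projection formula and flat base change. For invariants, note that the averaging idempotent of $G\times G'$ is the product of those of $G$ and $G'$.

The functor $P^{(m)}_\alpha$ is $\alpha^{\boxtimes m}\boxtimes(-)$ followed by induction. Thus, for $E\in\D_{\sym_\ell}(X^\ell)$,
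\begin{equation}\label{Qformula}
Q^{(m)}_\alpha(E)\cong[\alpha^{\boxtimes m},E]\,.
\end{equation}
Here $E$ is restricted to $\sym_m\times\sym_{\ell-m}$, and the right-hand side is read as zero if $\ell<m$.

\subsection{Indexing by finite sets}\label{notation}
As in Joyal's theory of species \cite{Joy}, we label the factors of a power of $X$ by an arbitrary finite set. The groupoid of finite sets and bijections is equivalent to the disjoint union of the groups $\sym_\ell$. So an object $E\in\ID$ amounts to objects $E(I)\in\D(X^I)$ for all finite sets $I$, vanishing for large $|I|$, together with identifications along bijections which are compatible with composition. Morphisms are families of morphisms respecting these identifications. In the same way, an object $C$ of
\[
\ID_2:=\bigoplus_{r,s\ge0}\D_{\sym_r\times\sym_s}(X^r\times X^s)
\]
is a family $C(J,K)\in\D(X^J\times X^K)$. For example, $(E\boxtimes F)(J,K)=E(J)\boxtimes F(K)$.

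Restriction and induction for all the subgroups $\sym_r\times\sym_s\subset\sym_{r+s}$ add up to a functor $\Res\colon\ID\to\ID_2$ and its right adjoint $\Ind\colon\ID_2\to\ID$. The cosets of $\sym_r\times\sym_s$ correspond to the subsets of cardinality $r$, so
\[
(\Res E)(J,K)=E(J\sqcup K)\quad,\quad(\Ind C)(I)=\bigoplus_{J\subset I}C(J,I\setminus J)\,.
\]
A bijection $\sigma$ carries the summand indexed by $J$ to the one indexed by $\sigma(J)$, by means of the identifications of $C$. We have $E\cdot F=\Ind(E\boxtimes F)$, and in particular
\begin{equation}\label{Pformula}
(P^{(m)}_\alpha E)(I)=\bigoplus_{M\subset I,\ |M|=m}\alpha^{\boxtimes M}\boxtimes E(I\setminus M)\,.
\end{equation}

\subsection{Proof of Lemma \ref{leibniz}}\label{leibnizproof}
Define $P^{(a,b)}_\alpha\colon\ID_2\to\ID_2$ by using \eqref{Pformula} in each of the two variables:
\[
(P^{(a,b)}_\alpha C)(J,K):=\bigoplus_{\substack{A\subset J,\ |A|=a\\ B\subset K,\ |B|=b}}\alpha^{\boxtimes A}\boxtimes\alpha^{\boxtimes B}\boxtimes C(J\setminus A,K\setminus B)\,.
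\]
This functor is $(\alpha^{\boxtimes a}\boxtimes\alpha^{\boxtimes b})\boxtimes(-)$ followed by induction from $(\sym_a\times\sym_r)\times(\sym_b\times\sym_s)$ to $\sym_{a+r}\times\sym_{b+s}$. Its right adjoint $Q^{(a,b)}_\alpha$ is therefore restriction followed by $[\alpha^{\boxtimes a}\boxtimes\alpha^{\boxtimes b},-]$, with the same vanishing convention as in \eqref{Qformula}. By \eqref{kunneth} and \eqref{Qformula},
\begin{equation}\label{Qbox}
Q^{(a,b)}_\alpha(E\boxtimes F)\cong Q^{(a)}_\alpha(E)\boxtimes Q^{(b)}_\alpha(F)
\end{equation}
naturally in $E$ and $F$.

Now put $I=J\sqcup K$ in \eqref{Pformula}. Every $M\subset I$ is uniquely of the form $A\sqcup B$ with $A\subset J$ and $B\subset K$, and its summand is
\[
\alpha^{\boxtimes M}\boxtimes E(I\setminus M)\cong\alpha^{\boxtimes A}\boxtimes\alpha^{\boxtimes B}\boxtimes(\Res E)(J\setminus A,K\setminus B)\,.
\]
This reindexing commutes with bijections of $J$ and of $K$, and with morphisms in $E$. So it is an isomorphism of functors $\ID\to\ID_2$,
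\begin{equation}\label{key}
\Res\circ P^{(m)}_\alpha\cong\bigoplus_{a+b=m}P^{(a,b)}_\alpha\circ\Res\,,
\end{equation}
which one may recognise as a case of Mackey's formula. Isomorphic functors have isomorphic right adjoints, whence
\[
Q^{(m)}_\alpha\circ\Ind\cong\bigoplus_{a+b=m}\Ind\circ\,Q^{(a,b)}_\alpha\,.
\]
Evaluate this at $E\boxtimes F$ and use \eqref{Qbox}.\qed

\subsection{Proof of Lemma \ref{power}}\label{powerproof}
The vanishing for $k>n$ is part of \eqref{Qformula}. For $k\le n$, the restriction of $\beta^{\boxtimes n}$ to $\sym_k\times\sym_{n-k}$ is $\beta^{\boxtimes k}\boxtimes\beta^{\boxtimes n-k}$. We apply \eqref{kunneth} with $Z$ and $Y'$ points, $H$ and $G'$ trivial, and $U'=\Ik$, and get
\[
Q^{(k)}_\alpha(\beta^{\boxtimes n})\cong[\alpha^{\boxtimes k},\beta^{\boxtimes k}\boxtimes\beta^{\boxtimes n-k}]\cong\Hom^*_{X^k}(\alpha^{\boxtimes k},\beta^{\boxtimes k})^{\sym_k}\otimes_\Ik\beta^{\boxtimes n-k}\,.
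\]
By the ordinary K\"unneth formula, $f_1\otimes\dots\otimes f_k\mapsto f_1\boxtimes\dots\boxtimes f_k$ identifies $\Hom^*(\alpha,\beta)^{\otimes k}$ with $\Hom^*_{X^k}(\alpha^{\boxtimes k},\beta^{\boxtimes k})$. The group $\sym_k$ acts by permuting the $f_i$ with Koszul signs. In characteristic zero, the invariants are therefore $S^k\Hom^*(\alpha,\beta)$.\qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
By \eqref{Pformula}, both $P^{(m)}_\alpha P^{(n)}_\beta E$ and $P^{(n)}_\beta P^{(m)}_\alpha E$ are canonically isomorphic to the family
\[
I\mapsto\bigoplus_{(M,N)}\alpha^{\boxtimes M}\boxtimes\beta^{\boxtimes N}\boxtimes E\bigl(I\setminus(M\sqcup N)\bigr)\,,
\]
where $(M,N)$ runs through the pairs of disjoint subsets of $I$ with $|M|=m$ and $|N|=n$. This is the second isomorphism in \eqref{commrel}, and taking right adjoints gives the first.

By Lemmas \ref{leibniz} and \ref{power}, we have, naturally in $E\in\ID$,
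\begin{align*}
Q^{(m)}_\alpha(\beta^{\boxtimes n}\cdot E)
&\cong\bigoplus_{k=0}^mQ^{(k)}_\alpha(\beta^{\boxtimes n})\cdot Q^{(m-k)}_\alpha(E)\\
&\cong\bigoplus_{k=0}^{\min\{m,n\}}S^k\Hom^*(\alpha,\beta)\otimes_\Ik\beta^{\boxtimes n-k}\cdot Q^{(m-k)}_\alpha(E)\,.
\end{align*}
This is \eqref{mixedrel}.\qed

\section{Further remarks}\label{remarks}

\subsection{Grothendieck groups}
For completeness, we recall how the theorem yields the Heisenberg action on $\mathbb K:=\K(\ID)\otimes\Q$ of \cite[Cor.\ 1.5]{Kru}. Consider the power series $p=\sum_n[P^{(n)}_\beta]z^n$ and $q=\sum_m[Q^{(m)}_\alpha]w^m$ of induced endomorphisms of $\mathbb K$, and write
\[
\log p=\sum_{\ell\ge1}\frac{a_\beta(-\ell)}{\ell}z^\ell\quad,\quad\log q=\sum_{\ell\ge1}\frac{a_\alpha(\ell)}{\ell}w^\ell\,.
\]
By \eqref{commrel}, operators $a_\alpha(i)$ and $a_\beta(j)$ commute if $i$ and $j$ have the same sign.

Let $\chi(\alpha,\beta)$ be the Euler characteristic of $W=\Hom^*(\alpha,\beta)$. In a homogeneous basis of $W$, each even vector contributes a factor $(1-t)^{-1}$ to the series $\sum_k\chi(S^kW)t^k$, and each odd vector a factor $1-t$. So \eqref{mixedrel} gives $qpq^{-1}=(1-wz)^{-\chi(\alpha,\beta)}p$. Hence conjugation by $q$, which is $\exp(\ad\log q)$, adds the scalar series $c=-\chi(\alpha,\beta)\log(1-wz)$ to $\log p$, and it fixes $c$. Taking the logarithm of this operator gives $[\log q,\log p]=c$, that is,
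\[
[a_\alpha(m),a_\beta(-n)]=\delta_{m,n}\,m\,\chi(\alpha,\beta)\qquad\text{for $m,n>0$.}
\]
One obtains the action by letting $\alpha$ and $\beta$ run through objects whose classes form a basis of $\K(X)\otimes\Q$, and extending linearly. We impose the last relation only for $m,n>0$ because $\chi$ need not be symmetric; this issue is pointed out in \cite[Sect.\ 1.1]{GKL}.

\subsection{Transposed generators}
The proof of Lemma \ref{leibniz} uses just one property of the objects $U_m=\alpha^{\boxtimes m}$, namely that $U_{a+b}$ restricts to $U_a\boxtimes U_b$. The objects $\alpha^{\boxtimes m}\otimes\alt_m$, where $\alt_m$ is the sign character, share this property. Let $Q^{(1^m)}_\alpha$ be right adjoint to multiplication by $\alpha^{\boxtimes m}\otimes\alt_m$. Then these functors also satisfy the Leibniz rule. In Section \ref{powerproof}, the sign turns the symmetric power into an exterior power. The two lines at the end of Section \ref{mainproof} now give the variant stated in \cite[Sect.\ 3.2]{Kru}:
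\[
Q^{(1^m)}_\alpha P^{(n)}_\beta\cong\bigoplus_{k=0}^{\min\{m,n\}}\wedge^k\Hom^*(\alpha,\beta)\otimes_\Ik P^{(n-k)}_\beta Q^{(1^{m-k})}_\alpha\,.
\]

\begin{thebibliography}{GKL21}

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King, and M.~Reid.
The McKay correspondence as an equivalence of derived categories.
\emph{J. Amer. Math. Soc.} 14 (2001), 535--554.

\bibitem[CL12]{CL}
S.~Cautis and A.~Licata.
Heisenberg categorification and Hilbert schemes.
\emph{Duke Math. J.} 161 (2012), 2469--2547.

\bibitem[Ela14]{Ela}
A.~Elagin.
On equivariant triangulated categories.
arXiv:1403.7027.

\bibitem[Gei77]{Gei}
L.~Geissinger.
Hopf algebras of symmetric functions and class functions.
In \emph{Combinatoire et repr\'esentation du groupe sym\'etrique}, Lecture Notes in Math.\ 579, Springer, 1977, 168--181.

\bibitem[GG14]{GG}
A.~Gal and E.~Gal.
Symmetric self-adjoint Hopf categories and a categorical Heisenberg double.
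arXiv:1406.3973.

\bibitem[GKL21]{GKL}
\'A.~Gyenge, C.~Koppensteiner, and T.~Logvinenko.
The Heisenberg category of a category.
arXiv:2105.13334.

\bibitem[Gro96]{Gro}
I.~Grojnowski.
Instantons and affine algebras I: The Hilbert scheme and vertex operators.
\emph{Math. Res. Lett.} 3 (1996), 275--291.

\bibitem[Joy81]{Joy}
A.~Joyal.
Une th\'eorie combinatoire des s\'eries formelles.
\emph{Adv. Math.} 42 (1981), 1--82.

\bibitem[Kho14]{Kho}
M.~Khovanov.
Heisenberg algebra and a graphical calculus.
\emph{Fund. Math.} 225 (2014), 169--210.

\bibitem[Kru18]{Kru}
A.~Krug.
Symmetric quotient stacks and Heisenberg actions.
\emph{Math. Z.} 288 (2018), 11--22. Numbering as in arXiv:1501.07253.

\bibitem[KS14]{KS}
A.~Krug and P.~Sosna.
Equivalences of equivariant derived categories.
arXiv:1411.0824.

\bibitem[Nak97]{Nak}
H.~Nakajima.
Heisenberg algebra and Hilbert schemes of points on projective surfaces.
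\emph{Ann. of Math.} 145 (1997), 379--388.

\bibitem[Seg96]{Seg}
G.~Segal.
Equivariant K-theory and symmetric products.
Preprint, 1996.

\bibitem[SY15]{SY}
A.~Savage and O.~Yacobi.
Categorification and Heisenberg doubles arising from towers of algebras.
\emph{J. Combin. Theory Ser. A} 129 (2015), 19--56. Numbering as in arXiv:1309.2513.

\bibitem[Wan00]{Wan}
W.~Wang.
Equivariant K-theory, wreath products, and Heisenberg algebra.
\emph{Duke Math. J.} 103 (2000), 1--23.

\bibitem[Zel81]{Zel}
A.~Zelevinsky.
\emph{Representations of finite classical groups: A Hopf algebra approach}.
Lecture Notes in Math.\ 869, Springer, 1981.

\end{thebibliography}

\end{document}
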